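\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Miniremark}[Lemma]{}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}

\title{The squared distance function and Almgren's inequality for sets of bounded viscosity mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
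We give short proofs of two theorems of Santilli on closed sets whose mean curvature is bounded in the viscosity sense. The first is the Lusin (N) condition for the normal bundle, together with the coarea formula for the Gauss map. The second is Almgren's sharp lower bound for the area, together with its equality case. Both come from one quadratic test function, built from the Hessian of the squared distance. The tools are Alexandrov's theorem on convex functions, the classical coarea formula and inequality, and the separation of two convex cones.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 49Q20, 49Q15, 53A07, 53C24, 35D40.}

\section{Introduction}

\paragraph*{General setting.} Let $1\le m<n$ be integers. We study the following sets, which White \cite{White} introduced in his work on area blow-up.

\begin{Definition}\label{def:mh}
Let $\Omega\subseteq\R^n$ be open and $0\le h<\infty$. A relatively closed set $\Gamma\subseteq\Omega$ is an \emph{$(m,h)$ subset of $\Omega$} if
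\[
\trace_m\Der^2f(a)\le h|\nabla f(a)|
\]
whenever $a\in\Gamma$, $f$ is of class $\mathscr C^2$ near $a$, $\nabla f(a)\ne0$ and $a$ is a local maximum point of $f|\Gamma$. Here $\trace_m$ denotes the sum of the $m$ smallest eigenvalues.
\end{Definition}

Given a closed set $A\subseteq\R^n$ with distance function $\delta$, and $a\in A$, put $\Dis(A,a)=\{v:\delta(a+v)=|v|\}$. This is a convex set containing $0$. The \emph{unit normal bundle} and the \emph{$m$-th stratum} of $A$ are
\begin{gather*}
N(A)=\{(a,v/|v|):a\in A,\ 0\ne v\in\Dis(A,a)\},\\
A^{(m)}=\{a\in A:\dim\Dis(A,a)=n-m\}.
\end{gather*}
For $B\subseteq N(A)$ we write $B(a)=\{u:(a,u)\in B\}$ and $B|Z=\{(a,u)\in B:a\in Z\}$. The tangent space $T_A(a,u)$ and the second fundamental form $Q_A(a,u)$ are defined in \ref{curvature}. We regard $Q_A(a,u)$ as a symmetric endomorphism of $T_A(a,u)$, so its discriminant is its determinant.

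\begin{Definition}
The \emph{$m$ dimensional Lusin (N) condition in $\Omega$} holds for $N(A)$ if $\Haus{n-1}(N(A)|Z)=0$ for all $Z\subseteq A\cap\Omega$ such that $\Haus{m}(Z\cap A^{(m)})=0$.
\end{Definition}

Our purpose is to give simpler proofs of the two main theorems of Santilli's paper \cite{San}. We state the first one in its local form, which contains \cite[1.3, 3.8]{San}.

\begin{Theorem}[Santilli]\label{thm:A}
Let $\Gamma$ be an $(m,h)$ subset of $\Omega$ which is a countable union of sets of finite $\Haus m$ measure, and let $A=\overline\Gamma$. Then $N(A)$ satisfies the $m$ dimensional Lusin (N) condition in $\Omega$,
\[
\dim T_A(a,u)=m\quad\text{and}\quad\trace Q_A(a,u)\le h
\]
for $\Haus{n-1}$ a.e.\ $(a,u)\in N(A)|\Gamma$, and every $\Haus{n-1}$ measurable set $B\subseteq N(A)|\Gamma$ satisfies
\begin{equation}\label{eq:gauss}
\int_{\Sph^{n-1}}\Haus0\{a:(a,u)\in B\}\,d\Haus{n-1}u
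=\int_\Gamma\int_{B(a)}|\det Q_A|\,d\Haus{n-m-1}\,d\Haus ma .
\end{equation}
\end{Theorem}

The proof in \cite{San} uses the curvature theory of closed sets from \cite{SanFine}, the second-order rectifiability of the strata \cite{MS}, and a structure theorem which represents the level sets of $\delta$, near almost every point, as graphs that are twice differentiable at that point. The Lusin (N) condition was later carried over to anisotropic \cite{DKS} and Riemannian \cite{MaS} settings, and Dimler \cite{Dim} has recently applied it to the minimal surface system.

We use none of these three ingredients. By Alexandrov's theorem, the nearest point projection has a symmetric differential $L\ge0$ at almost every $x$. If $a$ is the point of $A$ nearest to $x$, the quadratic polynomial with gradient $x-a$ at $a$ and Hessian $(L+\varepsilon I)^{-1}-I$ has a local maximum on $A$ at $a$. Letting $\varepsilon\to0$ in \ref{def:mh} gives both $\rank L\ge m$ and the bound on the trace. As in \cite{San}, the coarea formula turns the rank bound into the Lusin (N) condition.

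The second theorem is \cite[1.5]{San}. For varifolds it goes back to Almgren \cite{Alm}.

\begin{Theorem}[Santilli]\label{thm:B}
Let $h>0$. Every non-empty compact $(m,h)$ subset $\Gamma$ of $\R^n$ satisfies
\[
\Haus m(\Gamma)\ge(m/h)^m\,\Haus m(\Sph^m).
\]
If equality holds, then $\Gamma$ is a round sphere of radius $m/h$ in an affine plane of dimension $m+1$.
\end{Theorem}

The equality case is stated in \cite{San} under the additional hypothesis $\Gamma=\spt(\Haus m\llcorner\Gamma)$, which we do not need.

For the inequality we keep the established scheme: apply \eqref{eq:gauss} to the supporting hyperplanes of $\Gamma$ and compare the geometric and arithmetic means of the curvatures. Santilli credits this form of Almgren's argument to unpublished notes of Menne; see also \cite[\S24]{Men}. In higher codimension the sharp constant requires a mean curvature \emph{vector}, which \cite{San} obtains from the approximate second-order differentiability of $\Gamma^{(m)}$. We obtain a substitute at every point of $\Gamma^{(m)}$ by adding test functions and separating two cones. For the equality case, \cite{San} uses a blow-up and White's strong barrier principle to prove that $\Gamma$ is of class $\mathscr C^1$, improves this to $\mathscr C^{1,1}$, and then shows that position minus normal is constant. We perform only the last step, and we perform it outside a large ball, where no regularity of $\Gamma$ is required.

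\section{Preliminaries}

We write $\bullet$ for the inner product, $I$ for the identity map and $t^+=\max\{t,0\}$. Terminology concerning rectifiability is that of \cite{Fed}.

\subsection*{Classical results}

\begin{Miniremark}[Alexandrov's theorem, {\cite[Theorem 14.25]{Vil}}]\label{alexandrov}
Let $\varphi:\R^n\to\R$ be convex, with subdifferential $\partial\varphi$. For $\Leb n$ a.e.\ $x$ the gradient $\nabla\varphi(x)$ exists and there is a symmetric $L\ge0$ such that, as $w\to0$,
\begin{gather*}
\varphi(x+w)=\varphi(x)+\nabla\varphi(x)\bullet w+\tfrac12Lw\bullet w+o(|w|^2),\\
\sup\{|p-\nabla\varphi(x)-Lw|:p\in\partial\varphi(x+w)\}=o(|w|).
\end{gather*}
\end{Miniremark}

\begin{Miniremark}[Coarea inequality, {\cite[2.10.25]{Fed}}]\label{eilenberg}
If $f$ is a Lipschitz map between Euclidean spaces, $E$ is any subset of its domain, and $k\ge0$, $l\ge1$ are integers, then
\[
\int^*\Haus k(E\cap f^{-1}\{z\})\,d\Haus lz\le c(k,l)(\Lip f)^l\,\Haus{k+l}(E).
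\]
\end{Miniremark}

\begin{Miniremark}[Coarea formula, {\cite[3.2.22, 3.2.15]{Fed}}]\label{coarea}
Let $k\ge l\ge1$. Let $M$ be $\Haus k$ measurable and countably $(\Haus k,k)$ rectifiable, let $Y$ be a countably $(\Haus l,l)$ rectifiable Borel set, and let $f:M\to Y$ be Lipschitz. For measurable $g\ge0$,
\[
\int_Mg\,J_lf\,d\Haus k=\int_Y\int_{f^{-1}\{z\}}g\,d\Haus{k-l}\,d\Haus lz,
\]
where $J_lf$ is the product of the $l$ largest singular values of the approximate differential of $f$ on the approximate tangent plane of $M$. Moreover, almost every level set of a Lipschitz function on $\R^n$ is countably $(\Haus{n-1},n-1)$ rectifiable.
\end{Miniremark}

\subsection*{Nearest points and curvature}

Let $A\subseteq\R^n$ be closed and non-empty. For each $x\in\R^n$ choose a nearest point $\xi(x)\in A$, and put $\nu(x)=(x-\xi(x))/\delta(x)$ if $x\notin A$.

\begin{Miniremark}\label{strata}
The facts in this paragraph are known (cf.\ \cite[4.8, 4.15]{FedCM} and \cite[\S4]{MS}); we include the proofs. Expanding the square gives
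\[
\Dis(A,a)=\{v:2v\bullet(b-a)\le|b-a|^2\text{ for all }b\in A\}.
\]
Hence $\Dis(A,a)$ is convex, and $a$ is the only point of $A$ nearest to $a+tv$ if $v\in\Dis(A,a)$ and $0\le t<1$. Let
\[
W=\{a+v:a\in A,\ 2v\in\Dis(A,a)\}.
\]
For two such points $x=a+v$ and $y=b+w$, both $v\bullet(b-a)$ and $w\bullet(a-b)$ are at most $|b-a|^2/4$. Thus $(y-x)\bullet(b-a)\ge|b-a|^2/2$, and $\Lip(\xi|W)\le2$.

\emph{The stratum $A^{(m)}$ is a countably $m$ rectifiable Borel set.} Indeed, $\{a:\dim\Dis(A,a)\ge k\}$ is the union over $j\ge1$ of the closed sets of those $a\in A$ for which there are $v_1,\dots,v_k\in\Dis(A,a)$ with $|v_i|\le j$ and $|v_1\wedge\dots\wedge v_k|\ge1/j$. So $A^{(m)}$ is a Borel set. If $a\in A^{(m)}$, some coordinate projection $P:\R^n\to\R^{n-m}$ maps the convex set $a+\frac12\Dis(A,a)$ onto a set with non-empty interior, which contains a rational point $q$. Hence $A^{(m)}$ is covered by the countably many sets $\xi(W\cap P^{-1}\{q\})$, each a Lipschitz image of a subset of an $m$ dimensional plane.
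\end{Miniremark}

\begin{Miniremark}\label{hessian}
The function
\[
\varphi(x)=\tfrac12\big(|x|^2-\delta(x)^2\big)=\sup\{a\bullet x-\tfrac12|a|^2:a\in A\}
\]
is convex, and every point of $A$ nearest to $x$ belongs to $\partial\varphi(x)$. Fix a Borel set $R$ of full $\Leb n$ measure in $\R^n\setminus A$ at whose points \ref{alexandrov} holds. Let $x\in R$, $a=\xi(x)$, $r=\delta(x)$ and $u=\nu(x)$. Then $\xi$ is differentiable at $x$, the map $L_x=\Der\xi(x)$ is symmetric and non-negative, and
\begin{equation}\label{eq:taylor}
\delta(x+w)^2=|ru+w|^2-L_xw\bullet w+o(|w|^2).
\end{equation}
In particular $\nabla\delta(x)=u$, and $L_x$ is a Borel function of $x\in R$. If $v\in\Dis(A,a)$, then $a$ is a nearest point along the whole segment from $x$ to $a+v$, so $L_x(v-ru)=0$ by \ref{alexandrov}. Since $v=0$ is allowed,
\begin{equation}\label{eq:kernel}
\Dis(A,a)\subseteq\ker L_x .
\end{equation}
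Differentiating $\nu$, we find
\begin{equation}\label{eq:nu}
\Der\nu(x)u=L_xu=0,\qquad\Der\nu(x)=r^{-1}(I-L_x)\quad\text{on }u^\perp .
\end{equation}
\end{Miniremark}

\begin{Miniremark}\label{curvature}
A pair $(a,u)$ arising from a point $x\in R$ as in \ref{hessian} is called \emph{regular}, and we set
\begin{equation}\label{eq:Q}
T_A(a,u)=\im L_x,\qquad Q_A(a,u)=r^{-1}\big((L_x|\im L_x)^{-1}-I\big).
\end{equation}
These do not depend on $x$. Suppose that $x'=a+tru\in R$ with $0<t<1$. Differentiating the identity $\xi((1-t)\xi(y)+ty)=\xi(y)$ at $y=x$ gives $L_{x'}((1-t)L_x+tI)=L_x$. So $L_x$ and $L_{x'}$ have the same image, and on it $L_{x'}^{-1}-I=t(L_x^{-1}-I)$.
\end{Miniremark}

\begin{Remark}
By \eqref{eq:nu}, $\tau\bullet Q_A(a,u)L_xv=\tau\bullet\Der\nu(x)v$ for $\tau\in\im L_x$ and $v\in\R^n$, which is the definition of $Q_A$ in \cite{San}. There it is also required that the Borel function $\rho(x)=\sup\{t:t(x-\xi(x))\in\Dis(A,\xi(x))\}$ be approximately continuous and larger than $1$ at $x$. This does not affect \ref{thm:A}. The first requirement holds on $R$ after removing a null set. The second holds on $W$, and we shall see that $\Haus{n-1}$ almost every pair in $N(A)|\Gamma$ arises from a point of $R\cap W$.
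\end{Remark}

\section{The Lusin condition and the spherical image}

We begin with the test function. The lemma is a variant of the transfer of second-order jets through a sup-convolution \cite[Appendix]{CIL}; for the use of distance functions in viscosity arguments of higher codimension, see \cite{AS}.

\begin{Lemma}\label{test}
Let $A$ be closed and non-empty, $x\in R$, $a=\xi(x)$ and $\varepsilon>0$. Then the restriction to $A$ of
\[
f_{x,\varepsilon}(b)=(x-a)\bullet(b-a)+\tfrac12\big((L_x+\varepsilon I)^{-1}-I\big)(b-a)\bullet(b-a)
\]
has a local maximum at $a$.
\end{Lemma}

\begin{proof}
For $b\in A$ put $v=x-a$, $z=b-a$ and $w=(L_x+\varepsilon I)^{-1}z$. Since $\delta(x+w)\le|v+w-z|$, the expansion \eqref{eq:taylor} gives
\[
2(v+w)\bullet z-|z|^2-L_xw\bullet w\le o(|w|^2)\quad\text{as }b\to a.
\]
Substituting $L_xw=z-\varepsilon w$, we obtain $2f_{x,\varepsilon}(b)\le-\varepsilon|w|^2+o(|w|^2)$.
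\end{proof}

For the rest of this section $\Gamma\neq\varnothing$ and $A$ are as in \ref{thm:A}; thus $\Gamma=A\cap\Omega$.

\begin{Lemma}\label{rank}
Let $x\in R$, $a=\xi(x)\in\Gamma$ and $u=\nu(x)$. Then $\rank L_x\ge m$ and $\dim\Dis(A,a)\le n-m$. If $a\in A^{(m)}$, then
\[
T_A(a,u)=\Dis(A,a)^\perp,\qquad\dim T_A(a,u)=m,\qquad\trace Q_A(a,u)\le h.
\]
\end{Lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $L_x$. By \ref{test} and \ref{def:mh},
\[
\sum_{i=1}^m\Big(\frac1{\lambda_i+\varepsilon}-1\Big)\le h\,\delta(x)\quad\text{for every }\varepsilon>0.
\]
Hence $\lambda_m>0$ and $\sum_{i=1}^m(\lambda_i^{-1}-1)\le h\,\delta(x)$. All the assertions follow, because $\im L_x\subseteq\Dis(A,a)^\perp$ by \eqref{eq:kernel}.
\end{proof}

Next we prove a version of the Lusin (N) condition for Lebesgue measure.

\begin{Lemma}\label{null}
If $Z\subseteq\Gamma$ and $\Haus m(Z\cap A^{(m)})=0$, then $\Leb n(R\cap\xi^{-1}(Z))=0$.
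\end{Lemma}

\begin{proof}
Enlarging $Z$, we may assume that it is a Borel set. For a positive integer $j$ and a coordinate projection $P:\R^n\to\R^m$, let $E$ be the set of $x\in R\cap\xi^{-1}(Z)$ such that
\[
P\circ L_x\text{ is onto},\qquad|\xi(y)-\xi(x)|\le j|y-x|\quad\text{for all }y\in\R^n.
\]
Then $E$ is a Borel set, since $\xi|R$ is continuous, and $\xi|E$ is Lipschitz. Every $x\in R\cap\xi^{-1}(Z)$ lies in one of these countably many sets, because $\rank L_x\ge m$, $\xi$ is differentiable at $x$, and $|\xi(y)-\xi(x)|\le2\delta(x)+2|y-x|$. So it suffices to show that $\Leb n(E)=0$.

For $\Leb m$ a.e.\ $z\in\R^m$ the set $Z\cap P^{-1}\{z\}$ is countable, by \ref{eilenberg} with $k=0$, and disjoint from $A^{(m)}$, since $P(Z\cap A^{(m)})$ is a null set. For such $z$, the fibre $E\cap(P\circ\xi)^{-1}\{z\}$ is covered by countably many convex sets $a+\Dis(A,a)$ with $a\in\xi(E)\setminus A^{(m)}$. By \ref{rank} each of them has dimension less than $n-m$. Therefore \ref{coarea} gives
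\[
\int_EJ_m(P\circ\xi)\,d\Leb n=\int_{\R^m}\Haus{n-m}\big(E\cap(P\circ\xi)^{-1}\{z\}\big)\,d\Leb mz=0,
\]
and the integrand on the left is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Z\subseteq\Gamma$ satisfy $\Haus m(Z\cap A^{(m)})=0$ and put
\[
G=R\cap\xi^{-1}\big((\Gamma\cap A^{(m)})\setminus Z\big).
\]
By \ref{null}, applied to $Z\cup(\Gamma\setminus A^{(m)})$, the set $G$ contains $\Leb n$ almost all of $\xi^{-1}(\Gamma)\setminus A$. The bundle $N(A)|\Gamma$ is the union of the Borel sets
\[
N_j=\{(a,u)\in\Gamma\times\Sph^{n-1}:u/j\in\Dis(A,a)\},\qquad j=1,2,\dots
\]
Fix $j$. By \ref{eilenberg} and \ref{coarea} there is $0<r<1/(2j)$ such that $S=\delta^{-1}\{r\}$ is countably $(\Haus{n-1},n-1)$ rectifiable and $G$ contains $\Haus{n-1}$ almost all of $S\cap\xi^{-1}(\Gamma)$. The map $\Phi(a,u)=a+ru$ sends $N_j$ into $W\cap S\cap\xi^{-1}(\Gamma)$, and its inverse $(\xi,\nu)$ is Lipschitz by \ref{strata}. Consequently
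\[
\Phi(a,u)\in G\quad\text{for $\Haus{n-1}$ a.e.\ }(a,u)\in N_j.
\]
Every such pair is regular and has $a\in A^{(m)}\setminus Z$. This proves the Lusin (N) condition and, by \ref{rank}, the assertions on $T_A$ and $Q_A$.

Both sides of \eqref{eq:gauss} are countably additive in $B$. Neither changes when an $\Haus{n-1}$ null set is removed from $B$, by \ref{eilenberg} applied to the two projections of $\R^n\times\R^n$. We may thus assume $B\subseteq N_j$ and $M=\Phi(B)\subseteq G$. Since $\delta$ is constant on $M$, the approximate tangent plane of $M$ at $\Haus{n-1}$ a.e.\ $x\in M$ is $\nu(x)^\perp$. On this plane $L_x$ has $m$ positive eigenvalues $\lambda_1,\dots,\lambda_m$, and the other $n-m-1$ vanish. By \eqref{eq:nu} and \eqref{eq:Q}, the Jacobians along $M$ satisfy
\[
J_m\xi=\prod_{i=1}^m\lambda_i,\qquad
J_{n-1}\nu=\frac1{r^{n-1}}\prod_{i=1}^m|1-\lambda_i|=\frac{|\det Q_A(\xi,\nu)|}{r^{n-m-1}}\,J_m\xi .
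\]
Integrate the last identity over $M$. By \ref{coarea} for $\nu:M\to\Sph^{n-1}$, its left side gives the left side of \eqref{eq:gauss}. By \ref{coarea} for $\xi:M\to\Gamma\cap A^{(m)}$, whose fibre over $a$ is $a+rB(a)$, its right side gives the right side of \eqref{eq:gauss}.
\end{proof}

\section{Almgren's inequality and its equality case}

In this section $A=\Gamma$ is a non-empty compact $(m,h)$ subset of $\R^n$. We assume $\Haus m(\Gamma)<\infty$, since otherwise \ref{thm:B} is trivial. We write $Q=Q_\Gamma$, and $V_a$ for the linear span of $\Dis(\Gamma,a)$. The next lemma provides the substitute for the mean curvature vector; its last step is the usual proof of the Hahn--Banach sandwich theorem.

\begin{Lemma}\label{vector}
For every $a\in\Gamma^{(m)}$ there is $g\in V_a$ such that $|g|\le h$ and
\[
\trace Q(a,u)\le g\bullet u\quad\text{whenever $(a,u)$ is regular.}
\]
\end{Lemma}

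\begin{proof}
Let $(a,u_1),\dots,(a,u_k)$ be regular pairs, arising from $x_i=a+r_iu_i\in R$, and let $t_1,\dots,t_k>0$. By \ref{test} the function $f=\sum_it_ir_i^{-1}f_{x_i,\varepsilon}$ has a local maximum on $\Gamma$ at $a$, and $\nabla f(a)=\sum_it_iu_i$. By \ref{rank} every $L_{x_i}$ has kernel $V_a$, so $\Der^2f(a)$ preserves $V_a$ and $V_a^\perp$. On $V_a$ it is $(\varepsilon^{-1}-1)\sum_it_ir_i^{-1}$ times the identity. On the $m$ dimensional space $V_a^\perp$ it converges to $\sum_it_iQ(a,u_i)$ as $\varepsilon\to0$. For small $\varepsilon$ its $m$ smallest eigenvalues are thus those on $V_a^\perp$, and \ref{def:mh} gives
\[
\sum_it_i\trace Q(a,u_i)\le h\,\Big|\sum_it_iu_i\Big|
\]
if $\sum_it_iu_i\ne0$. Varying $t_1$ removes this restriction.

Hence the convex cone in $V_a\times\R$ generated by $0$ and the points $(u,\trace Q(a,u))$ is disjoint from the open convex cone $\{(v,t):t>h|v|\}$. Some linear function is non-positive on the first cone and positive on the second. It is positive at $(0,1)$, so after normalization it has the form $t-g\bullet v$ with $g\in V_a$. This $g$ has both properties.
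\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
After a dilation we have $h=m$. For $a\in\Gamma^{(m)}$ let $e(a)=g/m$ with $g$ as in \ref{vector}, so that $|e(a)|\le1$. Put $\gamma=\int_{\Sph^{n-m-1}}(u_1^+)^m\,d\Haus{n-m-1}u$. Polar coordinates in the first $m+1$ variables give
\[
\int_{\R^n}\exp(-|x|^2)\,dx=\Haus m(\Sph^m)\int_{\R^{n-m}}(y_1^+)^m\exp(-|y|^2)\,dy,
\]
and polar coordinates on both sides then give $\Haus{n-1}(\Sph^{n-1})=\gamma\,\Haus m(\Sph^m)$.

\medskip
\textbf{Claim 1.} $\Haus m(\Gamma)\ge\Haus m(\Sph^m)$.

The compact set
\[
C=\{(a,u)\in\Gamma\times\Sph^{n-1}:u\bullet(b-a)\le0\text{ for all }b\in\Gamma\}\subseteq N(\Gamma)
\]
projects onto $\Sph^{n-1}$, since every linear function attains its maximum on $\Gamma$. Let $B$ be the set of regular pairs in $C|\Gamma^{(m)}$. By \ref{thm:A}, $\Haus{n-1}(C\setminus B)=0$. If $(a,u)\in B$ arises from $x\in R$, then $\delta(x+w)\ge\delta(x)$ for $w\in u^\perp$, so $L_x\le I$ by \eqref{eq:taylor} and $Q(a,u)\ge0$. The inequality of arithmetic and geometric means and \ref{vector} give
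\[
0\le\det Q(a,u)\le\big(m^{-1}\trace Q(a,u)\big)^m\le\big((e(a)\bullet u)^+\big)^m .
\]
Therefore, for $\Haus m$ a.e.\ $a\in\Gamma^{(m)}$,
\begin{equation}\label{eq:fibre}
\begin{split}
\int_{B(a)}\det Q\,d\Haus{n-m-1}&\le\int_{V_a\cap\Sph^{n-1}}\big((e(a)\bullet u)^+\big)^m\,d\Haus{n-m-1}u\\
&=\gamma|e(a)|^m\le\gamma .
\end{split}
\end{equation}
Now \eqref{eq:gauss} yields $\Haus{n-1}(\Sph^{n-1})\le\gamma\,\Haus m(\Gamma^{(m)})\le\gamma\,\Haus m(\Gamma)$, which is the claim. Only the first and last terms of \eqref{eq:fibre} are integrated in $a$, so $e$ need not be measurable.

\medskip
Suppose from now on that $\Haus m(\Gamma)=\Haus m(\Sph^m)$. Then there is $X\subseteq\Gamma^{(m)}$ with $\Haus m(\Gamma\setminus X)=0$ at whose points equality holds throughout \eqref{eq:fibre}. For $a\in X$ this forces $|e(a)|=1$ and
\begin{equation}\label{eq:equality}
(a,u)\in B,\qquad Q(a,u)=(e(a)\bullet u)I
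\end{equation}
for $\Haus{n-m-1}$ a.e.\ unit vector $u\in V_a$ with $e(a)\bullet u>0$.

\medskip
\textbf{Claim 2.} \emph{We may assume $n=m+1$.}

Suppose $n>m+1$ and fix $a\in X$. Since $C(a)$ is closed, \eqref{eq:equality} shows that it contains every unit vector of the $n-m-1$ dimensional space $V_a\cap e(a)^\perp$. Hence $\Gamma-a$ is orthogonal to this space, and after a rigid motion $\Gamma\subseteq\R^{m+1}\times\{0\}$. A test function $f$ on $\R^{m+1}$ extends to $f(p)+\lambda|q|^2$, where $(p,q)\in\R^{m+1}\times\R^{n-m-1}$. For large $\lambda$ this changes neither $|\nabla f|$ nor $\trace_m\Der^2f$ at the point of contact. So $\Gamma$ is an $(m,m)$ subset of $\R^{m+1}$, and we can start the proof again in that space.

\medskip
With $n=m+1$, every $a\in X$ satisfies $V_a=\R e(a)$, $(a,e(a))\in B$ and $Q(a,e(a))=I$.

\medskip
\textbf{Claim 3.} \emph{The point $a-e(a)$ is the same for all $a\in X$.}

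Let $U$ be the complement of a closed ball containing $\{x:\delta(x)\le1\}$; it is connected because $n\ge2$. The nearest point projection $\pi$ onto the convex hull of $\Gamma$ is $1$-Lipschitz, so
\[
F(x)=\pi(x)-\frac{x-\pi(x)}{|x-\pi(x)|}
\]
is locally Lipschitz on $U$. By \ref{null}, almost every $x\in U$ lies in $R$ and has $a=\xi(x)\in X$. For such $x$ put $r=\delta(x)>1$ and $u=\nu(x)=\pm e(a)$. By \ref{vector} and \eqref{eq:Q},
\[
m\,e(a)\bullet u\ge\trace Q(a,u)>-m/r>-m,
\]
so $u=e(a)$. Thus $(a,u)\in C$, which implies $\pi(x)=a$ and $F(x)=\xi(x)-\nu(x)$. Moreover $Q(a,u)=I$ on $u^\perp$. By \eqref{eq:Q} and \eqref{eq:nu}, both $\Der\xi(x)$ and $\Der\nu(x)$ equal $(1+r)^{-1}I$ on $u^\perp$ and vanish at $u$. So $F=\xi-\nu$ and $\Der(\xi-\nu)=0$ almost everywhere in $U$. Hence $\Der F=0$ almost everywhere, and $F$ is a constant $c$. For any $a\in X$ and large $t$ we have $a+te(a)\in U$ and $\pi(a+te(a))=a$, whence $a-e(a)=c$.

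\medskip
It follows that $X$ lies in the unit sphere $\Sigma$ centred at $c$. The closed set $\Gamma\cap\Sigma$ has full measure in $\Sigma$, so $\Sigma\subseteq\Gamma$. If there were a point $b\in\Gamma\setminus\Sigma$, then, since $|\xi(x)-b|\le2|x-b|$, the map $\xi$ would send a small ball about $b$ into the $\Haus m$ null set $\Gamma\setminus\Sigma$. As $\Leb n(\Gamma)=0$, this contradicts \ref{null}. Therefore $\Gamma=\Sigma$.
\end{proof}

\end{document}
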